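# Strictly pseudoconvex domains with prescribed core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slodkowski constructed a strictly pseudoconvex domain in $\mathbb C^2$ whose core has non-empty interior. We show that, for every $n\ge2$ and every non-empty compact set $F\subset\mathbb C^{n-1}$, there is a domain in $\mathbb C^n$ with real-analytic strictly pseudoconvex boundary whose core is exactly $g^{-1}(F)$, where $g$ is an entire map with one-dimensional fibres. The core can fill all of $\mathbb C^n$ except a set of arbitrarily small volume. It can have any Hausdorff dimension in $[2,2n]$, and it can be a Levi-flat hypersurface. In contrast, the core defined by possibly singular plurisubharmonic functions is empty for every strictly pseudoconvex domain $\Omega\subsetneq\mathbb C^2$.

## 1. Introduction

We write psh for plurisubharmonic and exclude the constant $-\infty$. A function $u$ is *strictly psh* near a point if $u-\epsilon|z|^2$ is psh there for some $\epsilon>0$.

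The *core* of a domain $\Omega\subset\mathbb C^n$, with respect to a class of psh functions on $\Omega$, is the set of points near which no function of the class is strictly psh. The classes of functions that are bounded above, bounded, bounded and continuous, and bounded and smooth give four cores:
$$\mathfrak c_{\rm psh}(\Omega)\subset\mathfrak c_b(\Omega)\subset\mathfrak c_0(\Omega)\subset\mathfrak c_\infty(\Omega).$$
Without qualification, "core" means $\mathfrak c_0$, as in [Sl]. Two points lie in the same *Liouville component* if no bounded continuous psh function separates them. They lie in the same *stratum* if no bounded psh function separates them.

### Previous results

Harz, Shcherbina and Tomassini [HST] introduced the core and proved that it is 1-pseudoconcave; see also Poletsky and Shcherbina [PS]. They asked whether the core of a strictly pseudoconvex domain can be non-pluripolar, whether it can have interior points, and whether such a domain can contain a Fatou–Bieberbach domain.

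Gallagher, Harz and Herbort [GHH] answered the last question negatively. Harz [Ha] showed that each of the three inclusions above can be strict for pseudoconvex domains.

Slodkowski [Sl] answered the first two questions positively. He gave a sufficient condition for a closed set to lie in a core, and verified it for a set $Z\subset\mathbb C^2$ with non-empty interior. The resulting domain has $C^\infty$ boundary. Its core contains $Z$ together with a sequence of auxiliary algebraic curves, and $Z$ can be made to lie in one Liouville component. To my knowledge this is the best previous result on the size of cores of strictly pseudoconvex domains.

### New results

Let $\mathbb D$ be the unit disc.

**Theorem 1.** *Let $n\ge2$ and $\epsilon>0$. Let $F\subset\mathbb C^{n-1}$ be a non-empty compact set, and let $S\subset\mathbb C^{n-1}$ be a compact smooth real submanifold, possibly empty. There are a holomorphic map $g:\mathbb C^n\to\mathbb C^{n-1}$, whose non-empty fibres have pure dimension one, and a domain $\Omega\subsetneq\mathbb C^n$ with real-analytic strictly pseudoconvex boundary, such that the following hold for $E=g^{-1}(F)$.*

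* *(a) $\mathfrak c_b(\Omega)=\mathfrak c_0(\Omega)=\mathfrak c_\infty(\Omega)=E$.*
* *(b) The map $g$ is bounded on $\Omega$, and the Liouville components in $E$ are the fibres $g^{-1}(t)$, $t\in F$.*
* *(c) If $F$ has non-empty interior, then $\operatorname{vol}(\mathbb C^n\setminus E)<\epsilon$.*
* *(d) The map $g$ is transverse to $S$.*
* *(e) There are an open ball $B\supset F$ and an injective holomorphic map $\iota:B\times\mathbb D\to\Omega$ with $g(\iota(t,s))=t$.*

*If $F$ is polynomially convex, one can arrange instead of (b) that*

* *(b′) $E$ is a single Liouville component.*

**Corollary 2.** *Let $n\ge 2$.*

1. *For every $\epsilon>0$ there is a domain $\Omega\subsetneq\mathbb C^n$ with real-analytic strictly pseudoconvex boundary such that $\operatorname{vol}(\mathbb C^n\setminus\mathfrak c_0(\Omega))<\epsilon$ and every bounded continuous psh function on $\Omega$ is constant on $\mathfrak c_0(\Omega)$.*
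2. *The Hausdorff dimensions of non-empty cores of strictly pseudoconvex domains in $\mathbb C^n$ are exactly the numbers in $[2,2n]$. There is such a core that has dimension $2$ and is not pluripolar.*
3. *There is a strictly pseudoconvex domain in $\mathbb C^2$ whose core is a real-analytic Levi-flat hypersurface. Some bounded pluriharmonic function on this domain is non-constant on a connected component of the core.*

The volume in part 1 cannot be zero, since $\mathbb C^n\setminus\overline\Omega$ is open and non-empty. The next theorem shows that the restrictions on the classes of functions cannot be dropped either.

**Theorem 3.** *Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain with $\mathfrak c_{\rm psh}(\Omega)\ne\Omega$.*

* *(a) Every stratum of $\Omega$ is pluripolar.*
* *(b) If $n=2$, then $\Omega$ carries a negative function that is strictly psh everywhere. Thus $\mathfrak c_{\rm psh}(\Omega)=\emptyset$. Moreover, the union of all strata with more than one point is pluripolar.*

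The hypothesis holds whenever $\Omega$ has a strictly pseudoconvex boundary point [GHH, Theorem 2]. So continuity cannot be omitted in Corollary 2(1), and for $n=2$ the core $\mathfrak c_{\rm psh}$ cannot be added to Theorem 1(a). Slodkowski verified conclusions of this kind for his own example [Sl, 4.3 and 4.5]. Part (a) is a short consequence of an inequality of Błocki, and part (b) is the main point. I do not know whether (b) holds for $n\ge3$.

### Method

From [Sl] we take the idea of accumulating algebraic curves along which a psh function is very negative. Slodkowski works with a fixed Fatou–Bieberbach map. We instead construct $g$ together with the psh function, which lets us keep long pieces of the curves close to the fibres. We use polynomial maps containing a high power, modelled on the shears of Stensønes [St] and Globevnik [Gl]. Our maps need not be injective, and the high-power term vanishes on a prescribed curve.

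The proof of Theorem 3(b) adapts a Monge–Ampère argument used by Chiose [Ch] and Popovici [Po] on compact manifolds.

## 2. Three lemmas

We use the following standard facts about holomorphic maps $\mathbb C^n\to\mathbb C^n$.

* **Stability.** Suppose $h$ has discrete fibres, and $K'\subset\operatorname{int}K$ with $K',K$ compact. If $\tilde h$ is close enough to $h$ on $K$, then each point of $K'$ is isolated in its $\tilde h$-fibre. Indeed, cover $K'$ by finitely many balls $b'\Subset b\subset K$ with $h(\overline{b'})\cap h(\partial b)=\emptyset$. This condition persists for $\tilde h$, and compact analytic subsets of $b$ are finite.
* **Hurwitz.** If $h_m\to h$ locally uniformly, each isolated zero of $h$ is a limit of zeros of $h_m$.
* **Bertini** [La, Theorem 3.3.1]. The preimage of a generic affine line under a proper polynomial map is an irreducible curve.

**Lemma 4.** *Let $\Gamma\subset\mathbb C^n$ be an irreducible algebraic curve, $K\subset\mathbb C^n$ a compact set, and $\kappa>0$. There is a compact set $C$ with $\Gamma\cap K\subset C\subset\Gamma$ such that every function $u$ that is psh near $C$, with $0\le u\le1$, satisfies*
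$$u(x)\le\sup_{C\cap B(y,\kappa)}u+\kappa\qquad(x,y\in\Gamma\cap K).$$

*Proof.* Let $\pi:\tilde\Gamma\to\Gamma$ be the normalization. Then $\tilde\Gamma$ is a connected compact Riemann surface with finitely many punctures. Choose finitely many closed coordinate discs $\Delta_i\subset\tilde\Gamma$ such that each ball $B(y,\kappa)$, $y\in\Gamma\cap K$, contains some $\pi(\Delta_i)$.

Consider the complement of $\Delta_i$ in the compact surface, and let $h_i$ be the sum of its Green functions with poles at the punctures. Extended by $0$ on $\Delta_i$, this is a continuous exhaustion of $\tilde\Gamma$, positive and harmonic off $\Delta_i$.

Choose $M>0$ with $h_i\le M\min(\kappa,1)$ on $\pi^{-1}(K)$ for all $i$, and put $C=\bigcup_i\pi(\{h_i\le M\})$. The maximum principle gives
$$u\circ\pi\le\sup_{\Delta_i}u\circ\pi+h_i/M\quad\text{on }\{h_i\le M\},$$
which proves the lemma. ∎

**Lemma 5.** *Let $K\subset K'$ be the closed polydiscs of radii $\varrho$ and $\varrho+1$ centred at $0$. Let $f$ be a non-constant polynomial, $C\subset\{f=0\}$ a compact set, $x_*\in\mathbb C^n$, and $\kappa>0$. There is a compact set $Z\subset K'\setminus(K\cup C)$ with $\operatorname{vol}(K'\setminus(K\cup Z))<\kappa$ such that the map equal to the identity on $K\cup C$ and to $x_*$ on $Z$ is a uniform limit of polynomial maps.*

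*Proof.* For small $\tau>0$, let $J\subset\mathbb C$ be the union of the disc $\{|\zeta|\le\varrho\}$ and the sector $\{\varrho+\tau\le|\zeta|\le\varrho+1,\ |\arg\zeta|\le\pi-\tau\}$. Put
$$Z=(J^n\setminus K)\cap\{|\operatorname{Re}f|\ge\tau\}.$$
This set is compact, and the volume condition holds for small $\tau$.

The set $f(Z)$ lies in two disjoint closed rectangles that miss $0$. By Runge's theorem there is a polynomial $q$ with $f\,q(f)$ as close to $1$ on $Z$ as we wish. Having fixed $q$, choose a polynomial $k$ very close to $1$ on the disc and to $0$ on the sector. Then
$$h=f\,q(f)\Big(1-\prod_jk(z_j)\Big)$$
vanishes on $C$, is small on $K$, and is close to $1$ on $Z$. Use the map $z\mapsto z+h(z)(x_*-z)$. ∎

The point of the next lemma is that the bound is uniform in $N$.

**Lemma 6.** *Let $(t,w)\in\mathbb C^{n-1}\times\mathbb C$ be linear coordinates on $\mathbb C^n$, and let $R>0$. Suppose that:*

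* *$g:\mathbb C^n\to\mathbb C^{n-1}$ is polynomial and $(g,w)$ is proper;*
* *$\Theta=(Q,V):\mathbb C^n\to\mathbb C^{n-1}\times\mathbb C$ is polynomial of degree $d\ge1$, and its homogeneous part $(Q^\circ,V^\circ)$ of degree $d$ vanishes only at $0$;*
* *$H:\mathbb C^n\to\mathbb C^{n-1}$ is polynomial, and $\Gamma=\{H=0\}$ is a curve.*

*Then there are a linear form $\ell\neq0$ and a polynomial map $P:\mathbb C^n\to\mathbb C^{n-1}$, vanishing on $\Gamma$ and arbitrarily close to $H$ on a given compact set, with the following property. If*
$$A_N=\big(Q+(V/R)^NP,\ V\big),$$
*then for every $M>0$ the set $\bigcup_{N\ge1}\{|g\circ A_N|\le M,\ |\ell|\le M\}$ is bounded.*

*Proof.* A proper polynomial map is finite, so the coordinates are integral over $\mathbb C[g,w]$. Hence, for some $q\ge1$,
$$|x|\le\mathrm{const}\cdot(1+|g(x)|+|w(x)|)^q\qquad(x\in\mathbb C^n).\tag{2.1}$$

We have $V^\circ\ne0$, because the $n-1$ components of $Q^\circ$ have a common non-trivial zero. Choose $\ell$ generically, so that $\ell|_\Gamma$ is finite and $V^\circ\not\equiv0$ on $\ker\ell$. Complete $\ell$ to linear coordinates $(y_1,\dots,y_{n-1},\ell)$.

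By finiteness, there are polynomials $f_i(y_i,\ell)$, monic in $y_i$, that vanish on $\Gamma$. Multiplying by powers of $y_i$, we give them a common degree $D>\max(qd,\deg H)$ in $y_i$. Write $y^D=(y_1^D,\dots,y_{n-1}^D)$.

Let $\Sigma=\{\ell=V^\circ=0\}\subset\mathbb P^{n-1}$. It has dimension $n-3$, and is empty if $n=2$. For $[\zeta]\in\Sigma$, both $y(\zeta)^D$ and $Q^\circ(\zeta)$ are non-zero. The condition
$$L\,y(\zeta)^D\in\mathbb C\,Q^\circ(\zeta)\tag{2.2}$$
therefore has codimension $n-2$ in the space of $(n-1)\times(n-1)$ matrices $L$. By a dimension count, there are arbitrarily small invertible $L$ for which (2.2) fails at every point of $\Sigma$. Fix one and put $P=H+L(f_1,\dots,f_{n-1})$.

Suppose that $|z_\nu|\to\infty$ while $g(A_{N_\nu}(z_\nu))$ and $\ell(z_\nu)$ stay bounded. We may assume $z_\nu/|z_\nu|\to\zeta\in\ker\ell$. Then
$$P(z_\nu)/|z_\nu|^D\to L\,y(\zeta)^D\ne0.\tag{2.3}$$
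Put $s_\nu=(V(z_\nu)/R)^{N_\nu}$. By (2.1),
$$|Q(z_\nu)+s_\nu P(z_\nu)|\le\mathrm{const}\cdot(1+|V(z_\nu)|)^q.\tag{2.4}$$
Thus $s_\nu P(z_\nu)=O(|z_\nu|^{qd})$. Since $D>qd$, (2.3) gives $s_\nu\to0$. So $|V(z_\nu)|<R$ for large $\nu$.

It follows that $[\zeta]\in\Sigma$ and that the right side of (2.4) is bounded. Dividing (2.4) by $|z_\nu|^d$ gives $s_\nu P(z_\nu)/|z_\nu|^d\to-Q^\circ(\zeta)\neq0$. Together with (2.3) this implies (2.2), a contradiction. ∎

## 3. The inductive construction

Fix $r\ge3$ with $F\subset\{|t|\le r-2\}$, and let $B=\{|t|<r-1\}$. Let $K_m\subset\mathbb C^n$ be the closed polydisc of radius $r+1+m$ centred at $0$. Choose $t_*\in F$, in the interior of $F$ if possible, and put $x_*=(t_*,0)$.

Fix $\epsilon_0\in(0,1)$ so small that every entire map within $\epsilon_0$ of the identity on $K_0$ has a holomorphic right inverse on $B\times\mathbb D$. If $F$ has interior, require also that $\{|t-t_*|\le\epsilon_0\}\subset F$.

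We treat the two versions of the theorem together, using a family $\mathcal P$ of polynomial self-maps of $\mathbb C^{n-1}$.

* **Case I**, for (b). The family consists of the maps $t\mapsto t-a$ with $a\in F$.
* **Case II**, for (b′). The family consists of the maps
$$t\mapsto\big(s_1(s_1-|a'-a|),s_2,\dots,s_{n-1}\big),\qquad s=U(t-a),$$
where $a,a'\in F$ and $U$ is unitary with $U(a'-a)=(|a'-a|,0,\dots,0)$. The zero set of this map is $\{a,a'\}$.

In both cases $\mathcal P$ is a compact family of proper maps of degree at most two, with all zeros in $F$. Fix a sequence $p_m\in\mathcal P$ that has every element of $\mathcal P$ as a subsequential limit. In Case I write $p_m(t)=t-a_m$.

At stage $m\ge1$ we construct:

* a polynomial map $g_m:\mathbb C^n\to\mathbb C^{n-1}$, a linear form $\ell_m\ne0$, and a number $R_m>0$;
* a polynomial map $H_m:\mathbb C^n\to\mathbb C^{n-1}$ whose zero set is an irreducible curve $\Gamma_m$;
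* compact sets $C_m\subset\Gamma_m$ and $Z_m\subset K_m\setminus K_{m-1}$;
* positive numbers $\epsilon_m\le\epsilon_{m-1}/2$, $\delta_m\le2^{-m}$ and $\eta_m\le1$;
* polynomial maps $P_{j,m}:\mathbb C^n\to\mathbb C^{n-1}$ and $T_{j,m}:\mathbb C^n\to\mathbb C^n$ for $1\le j\le m$, with $T_{m,m}=\mathrm{id}$.

Put $X_m=K_m\cup C_1\cup\dots\cup C_m$ and
$$\psi_m=\sum_{j=1}^m\delta_j\Big(\log\big(|P_{j,m}|^2+\eta_j\big)+|T_{j,m}|^2\Big).$$
We require the following.

1. The map $(g_m,\ell_m)$ is proper, and $|\ell_m|<R_m$ on $X_m$.
2. We have $\psi_m<1$ on the compact set $\{|g_m|\le r,\ |\ell_m|\le R_m\}$.
3. We have $\psi_m+\exp|g_m|^2<0$ on $C_1\cup\dots\cup C_m$.
4. Each of the following maps has norm less than $\epsilon_m$ on $X_{m-1}$:
$$g_m-g_{m-1},\qquad P_{j,m}-P_{j,m-1},\qquad T_{j,m}-T_{j,m-1}\quad(j<m),$$
$$H_m-p_m\circ g_{m-1},\qquad P_{m,m}-p_m\circ g_{m-1}.$$
5. We have $\operatorname{vol}(K_m\setminus(K_{m-1}\cup Z_m))<2^{-m}$, and $|g_m-g_{m-1}(x_*)|<\epsilon_m$ on $Z_m$.
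6. The set $C_m$ satisfies Lemma 4 for $\Gamma_m$, $K_m$ and $\kappa=1/m$. In Case I, $|g_m-a_m|<\epsilon_m$ on $C_m$.
7. The map $g_m$ is transverse to $S$.

Start with $g_0=(z_1,\dots,z_{n-1})$, $\ell_0=z_n$, $R_0=r+2$, $X_0=K_0$ and $\psi_0=0$. Conditions 1–3 hold for $m=0$. Suppose stage $m-1$ is complete, and write $w=\ell_{m-1}$ and $R=R_{m-1}$.

**Step 1: the tolerances.** Choose $\epsilon_m\le\epsilon_{m-1}/2$. If $m\ge2$, stability and conditions 1 and 7 let us take it so small that:

$(\ast)$ If an entire map $g$ is within $2\epsilon_m$ of $g_{m-1}$ on $K_{m-1}$, then $g$ is transverse to $S$ on $K_{m-2}$, and each point of $K_{m-2}$ is isolated in its fibre of $(g,\ell_{m-1})$.

By conditions 1–3 there is $\sigma>0$ such that
$$\psi_{m-1}<1-\sigma\quad\text{on }\{|g_{m-1}|\le r+\sigma,\ |w|\le R+\sigma\},$$
and $\psi_{m-1}+\exp|g_{m-1}|^2<-\sigma$ on $C_1\cup\dots\cup C_{m-1}$.

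**Step 2: the curve.** Apply Lemma 5 to $K_{m-1}\subset K_m$ with $\kappa=2^{-m}$, using a non-constant polynomial that vanishes on $\Gamma_1,\dots,\Gamma_{m-1}$. We obtain $Z_m$ and a polynomial map $\Theta$ that is as close as we wish to the identity on $X_{m-1}$ and to $x_*$ on $Z_m$.

Add to $\Theta$ a small multiple of $(z_1^d,\dots,z_n^d)$ with $d$ large, so that its top homogeneous part vanishes only at $0$. Write $\Theta=(Q,V)$ in linear target coordinates whose last coordinate is $w$.

For small $b,b'\in\mathbb C^{n-1}$, put
$$\tilde g=g_{m-1}+b+wb',\qquad H_m=(p_m\circ g_{m-1}+b+wb')\circ\Theta.$$
The map $(\tilde g,w)$ is proper. The set $\Gamma_m=\{H_m=0\}$ is the preimage of a line under the proper polynomial map $(p_m\circ g_{m-1},w)\circ\Theta$. By Bertini's theorem it is an irreducible curve for generic $b,b'$.

Choose the approximation $\Theta$ good enough, and then $b,b'$ generic and small enough, that:

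* (α) $|V|<R$ on $X_{m-1}\cup Z_m$;
* (β) $\psi_{m-1}<1-\sigma$ on $\{|\tilde g|\le r,\ |w|\le R+\sigma\}$;
* (γ) $(\psi_{m-1}+\exp|\tilde g|^2)\circ\Theta<-\sigma$ on $C_1\cup\dots\cup C_{m-1}$;
* (δ) conditions 4 and 5 hold with $g_m$, $P_{j,m}$, $T_{j,m}$ ($j<m$) and $P_{m,m}$ replaced by $\tilde g\circ\Theta$, $P_{j,m-1}\circ\Theta$, $T_{j,m-1}\circ\Theta$ and $H_m$, respectively.

Choose $C_m$ by Lemma 4.

**Step 3: the new psh term.** Apply Lemma 6 to $\tilde g$, $\Theta$, $H_m$ and $R$. It gives a linear form $\ell_m$, a map $P_{m,m}=P$, and maps $A_N$. Take $P$ close enough to $H_m$ that the last inequality in condition 4 holds. Choose $R_m>\max_{X_m}|\ell_m|$.

By Lemma 6 there is a compact set $Y\supset X_m$ such that
$$\{|\tilde g\circ A_N|\le r,\ |\ell_m|\le R_m\}\subset Y\quad\text{for all }N.\tag{3.1}$$
The set $Y'=\{|\tilde g|\le r,\ |w|\le\max_Y|V|\}$ is also compact and independent of $N$. Put
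$$v=\delta_m\big(\log(|P|^2+\eta_m)+|z|^2\big).$$
First choose $\delta_m$ so small that $v<\sigma$ on $Y$ for every $\eta_m\in(0,1]$. Then choose $\eta_m$ so small that
$$v+\max_{Y'}\psi_{m-1}<1\quad\text{on }Y\cap\{|P|^2\le\eta_m\},\tag{3.2}$$
$$v+(\psi_{m-1}+\exp|\tilde g|^2)\circ\Theta<0\quad\text{on }C_m.\tag{3.3}$$
Both are possible because $P=0$ on $C_m$ and $v\le\delta_m(\log2\eta_m+|z|^2)$ where $|P|^2\le\eta_m$.

**Step 4: the choice of $N$.** Set
$$g_m=\tilde g\circ A_N,\qquad P_{j,m}=P_{j,m-1}\circ A_N,\qquad T_{j,m}=T_{j,m-1}\circ A_N\quad(j<m).$$
Then $\psi_m=\psi_{m-1}\circ A_N+v$. Condition 1 follows from Lemma 6 and the choice of $R_m$.

By (α), $A_N\to\Theta$ uniformly on $X_{m-1}\cup Z_m$. So for large $N$, (δ) gives conditions 4 and 5, and (γ) gives condition 3 on $C_1\cup\dots\cup C_{m-1}$.

On $\Gamma_m$ we have $A_N=\Theta$ for every $N$. Hence (3.3) gives condition 3 on $C_m$. In Case I we also have $g_m=\tilde g\circ\Theta=H_m+a_m=a_m$ on $\Gamma_m$. Thus condition 6 holds.

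For condition 2, let $|g_m(z)|\le r$ and $|\ell_m(z)|\le R_m$. By (3.1), $z\in Y$ and $A_N(z)\in Y'$.

* If $|V(z)|\le R+\sigma$, then (β) gives $\psi_m(z)<(1-\sigma)+\sigma=1$.
* If $|V(z)|>R+\sigma$, note that $A_N(z)-\Theta(z)$ is bounded independently of $z$ and $N$. Hence
$$|P(z)|\le\mathrm{const}\cdot\Big(\frac R{R+\sigma}\Big)^N.$$
For large $N$ this is at most $\sqrt{\eta_m}$, and (3.2) gives $\psi_m(z)<1$.

Fix such an $N$. Finally, add a small generic constant vector to $g_m$. By Sard's theorem this gives condition 7. Conditions 1–6 persist, since the inequalities are strict, the sets are compact, and $(g_m,\ell_m)$ is proper. The induction is complete.

## 4. Proof of Theorem 1

### 4.1. The map $g$

By condition 4, the locally uniform limits
$$g=\lim_m g_m,\qquad P_j=\lim_mP_{j,m},\qquad T_j=\lim_mT_{j,m}$$
exist and are entire. Moreover $|g-g_{m-1}|\le2\epsilon_m$ on $X_{m-1}$. By $(\ast)$, the map $g$ is transverse to $S$, and each point of $\mathbb C^n$ is isolated in its fibre of $(g,\ell)$ for some linear form $\ell$. So the non-empty fibres of $g$ have pure dimension one.

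The map $(g,z_n)$ is within $\epsilon_0$ of the identity on $K_0$. Let $\iota$ be a holomorphic right inverse of it on $B\times\mathbb D$. Put
$$E=g^{-1}(F),\qquad W=\{|g|<r\}.$$
Then $W$ is an open set containing $E$ and the image of $\iota$.

Conditions 4 and 5 give $|g-t_*|\le\sum_{j\ge1}\epsilon_j\le\epsilon_0$ on every $Z_m$. If $F$ has interior, it follows that $Z_m\subset E$ for all $m$, so
$$\operatorname{vol}(\mathbb C^n\setminus E)\le\operatorname{vol}(K_0)+1.\tag{4.1}$$

### 4.2. The function $\psi$

We claim that
$$\psi=\sum_{j\ge1}\delta_j\big(\log(|P_j|^2+\eta_j)+|T_j|^2\big)$$
is real-analytic and strictly psh on $\mathbb C^n\setminus E$, and that $\psi_m\to\psi$ pointwise there.

By condition 4 and compactness of $\mathcal P$, we have $P_{j,m}-p_j\circ g\to0$ and $T_{j,m}\to\mathrm{id}$ as $j\to\infty$. The convergence is locally uniform, and uniform in $m\ge j$.

Let $x\notin E$. The functions $|p\circ g|$, $p\in\mathcal P$, have a common positive lower bound near $x$. So there are $\gamma>0$, an index $j_0$ and a ball about $x$ on which
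$$\gamma\le|P_{j,m}|\le\gamma^{-1},\qquad|T_{j,m}|\le\gamma^{-1}\qquad(m\ge j\ge j_0).$$
Thus the series converges uniformly near $x$, and $\psi_m(x)\to\psi(x)$ by dominated convergence.

For an entire map $f$, let $f^\#(z,\zeta)=\sum_if_i(z)\overline{f_i(\bar\zeta)}$. This function is holomorphic and equals $|f(z)|^2$ when $\zeta=\bar z$. By the Cauchy estimates, $\operatorname{Re}P_j^\#\ge\gamma^2/2$ on a fixed neighbourhood of $(x,\bar x)$ for all $j\ge j_0$. Hence
$$\sum_{j\ge j_0}\delta_j\big(\log(P_j^\#+\eta_j)+T_j^\#\big)$$
converges uniformly there to a holomorphic function. The finitely many remaining terms of $\psi$ are real-analytic because $\eta_j>0$. So $\psi$ is real-analytic near $x$.

Every term of the series is psh, and $T_j$ is locally biholomorphic at $x$ for large $j$. So $\psi$ is strictly psh near $x$. This proves the claim.

Passing to the limit in conditions 1–3 gives
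$$\psi\le1\ \text{ on }W\setminus E,\qquad \psi+\exp|g|^2\le0\ \text{ on }\bigcup_mC_m\setminus E.\tag{4.2}$$

### 4.3. A strictly pseudoconvex open set

On $\mathbb C^n\setminus E$ define
$$\rho=e^\psi+|g|^2\ \text{ in Case I},\qquad \rho=\psi+\exp|g|^2\ \text{ in Case II}.$$
This function is real-analytic and strictly psh. Choose a regular value $c>1+\exp(r^2)$. By (4.2), $\rho<c$ on $W\setminus E$. Hence
$$\Omega'=E\cup\{\rho<c\}=W\cup\{\rho<c\}$$
is open. Near each of its boundary points it equals $\{\rho<c\}$, so its boundary is real-analytic and strictly pseudoconvex.

Every $C_m$ lies in $\Omega'$. In Case I this holds because $|g-a_m|<2\epsilon_m<1$ on $C_m$, so that $C_m\subset W$. In Case II it follows from (4.2).

### 4.4. The set $E$ lies in the core

Call $x,y\in E$ *linked* if some $p\in\mathcal P$ vanishes at both $g(x)$ and $g(y)$. In Case I this means $g(x)=g(y)$. In Case II any two points of $E$ are linked.

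Fix such $x,y,p$, and pass to a subsequence with $p_m\to p$. By condition 4, $H_m\to p\circ g$ locally uniformly. For a suitable linear form $\ell$, the point $x$ is an isolated zero of $(p\circ g,\ell-\ell(x))$. Hurwitz's theorem gives $x_m\in\Gamma_m$ with $x_m\to x$. Likewise there are $y_m\in\Gamma_m$ with $y_m\to y$.

For large $m$, the balls $B(x_m,1/m)$ and $B(y_m,1/m)$ lie in $K_m$, so their intersections with $\Gamma_m$ lie in $C_m$. Let $u$ be a bounded psh function on $\Omega'$. Rescaling $u$ and applying condition 6 in both directions, we obtain
$$\sup_{\Gamma_m\cap B(x_m,1/m)}u\;-\sup_{\Gamma_m\cap B(y_m,1/m)}u\;\longrightarrow\;0.\tag{4.3}$$
If $u$ is continuous, this says $u(x)=u(y)$.

Apply this to the indicator function of a connected component of $\Omega'$. It shows that linked points lie in the same connected component. The connected set $\iota(B\times\mathbb D)\subset\Omega'$ meets every fibre over $F$. So a single connected component $\Omega$ of $\Omega'$ contains both $E$ and $\iota(B\times\mathbb D)$. This is our domain, and (e) holds.

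Bounded psh functions on $\Omega$ extend by zero to $\Omega'$, so (4.3) holds for them.

Suppose that a bounded psh function $u$ on $\Omega$ is strictly psh near a point $x\in E$. Choose $y\ne x$ with $g(y)=g(x)$. There is a smooth compactly supported function $\theta$ with $\theta(x)>0=\theta(y)$ such that $u+\theta$ is psh. Applying (4.3) to $u$ and to $u+\theta$ gives $\theta(x)=\theta(y)$, a contradiction. Therefore $E\subset\mathfrak c_b(\Omega)$.

### 4.5. The core lies in $E$

Fix a smooth convex function $\chi$ on $\mathbb R$ that vanishes on $(-\infty,0]$ and satisfies $0<\chi'\le1$ on $(0,\infty)$. Let $x\in\Omega\setminus E$. We construct a bounded smooth psh function $u$ on $\Omega$ that is strictly psh near $x$.

*Case I.* Here $|g|^2<c$ on $\Omega$, and $0<\rho<c$ on $\Omega\setminus E$. Choose a real $\theta\in C_c^\infty(\mathbb C^{n-1})$ that vanishes near $F$ and has $\theta(g(x))=c$. Choose $\lambda>0$ so that $\lambda|t|^2+\theta$ is psh. Put
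$$u=\lambda|g|^2+\chi(\rho+\theta\circ g-c).$$
The second term vanishes near $E$, and we extend it by zero across $E$. Then $u$ is smooth and bounded. Since $0\le\chi'\le1$, on $\Omega\setminus E$ we have
$$dd^cu\ \ge\ \lambda\,dd^c|g|^2+\chi'\,dd^c(\theta\circ g)+\chi'\,dd^c\rho\ \ge\ \chi'\,dd^c\rho .$$
At $x$ the argument of $\chi$ is $\rho(x)>0$. So $u$ is psh on $\Omega$ and strictly psh near $x$.

*Case II.* Since $F$ is polynomially convex, there is a polynomial $h$ with $|h|<1$ on $F$ and $|h(g(x))|^2>2-\psi(x)$. Put
$$u=\chi(\psi+|h\circ g|^2-2).$$
By (4.2) this vanishes near $E$, so it extends to a smooth psh function on $\Omega$. It is strictly psh near $x$. It is bounded because $\psi<c-\exp|g|^2$ on $\Omega\setminus E$.

Thus $\mathfrak c_\infty(\Omega)\subset E$, which proves (a). By (e), $\Omega\setminus E\neq\emptyset$. So $\Omega$ carries a non-constant bounded psh function, and $\Omega\ne\mathbb C^n$.

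Adding small bump functions to $u$ separates $x\in\Omega\setminus E$ from every other point of $\Omega$. In Case I, the real and imaginary parts of the components of $g$ are bounded and separate distinct fibres. Together with §4.4, this proves (b) and (b′).

Finally, replace $g(z)$ by $g(z/\tau)$ and $\Omega$ by $\tau\Omega$, with $\tau>0$ small. This preserves the properties already proved, and (4.1) gives (c). ∎

## 5. Proof of Corollary 2

**Part 1.** Take $F$ to be a closed ball and use (a), (b′) and (c).

**Part 2.** We first check that
$$\dim_HE=\dim_HF+2.$$
The inequality $\ge$ follows from (e). For the converse, near any point some map $(g,\ell)$ has discrete fibres. By stratification, a neighbourhood of that point is a countable union of complex submanifolds on each of which $(g,\ell)$ is an embedding. This map sends $E$ into $F\times\mathbb C$, which has dimension $\dim_HF+2$.

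Compact subsets of $\mathbb C^{n-1}$ realize every dimension in $[0,2n-2]$. So cores realize every dimension in $[2,2n]$.

Conversely, a core is 1-pseudoconcave [HST, PS]: no strictly psh function defined near one of its points has a local maximum on the core at that point. Suppose that a non-empty core has dimension less than $2$. Let $K$ be its intersection with a small closed ball centred at one of its points $x$.

The coordinate projections of $K$ have zero area. By the Hartogs–Rosenthal and Stone–Weierstrass theorems, $-2|z-x|^2$ is a uniform limit on $K$ of functions $f$ holomorphic near $K$. For a good approximation, the strictly psh function $\operatorname{Re}f+|z-x|^2$ attains its maximum over $K$ inside the open ball. This is a contradiction.

For the last assertion, take the symmetric Cantor set in $[0,1]$ whose $k$-th stage has $2^k$ intervals of length $e^{-k^2}$. It has box dimension zero. It has positive logarithmic capacity because $\sum k^22^{-k}<\infty$. Let $F$ be the product of $n-1$ copies. Then $\dim_HE=2$, and $E$ contains the non-pluripolar set $\iota(F\times\mathbb D)$.

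**Part 3.** Take $n=2$ and $F=S=\partial\mathbb D$, with alternative (b). By (d), $E=\{|g|=1\}$ is a real-analytic Levi-flat hypersurface. The bounded function $\operatorname{Re}g$ is non-constant on the connected set $\iota(\partial\mathbb D\times\{0\})\subset E$. ∎

## 6. Proof of Theorem 3

Let $\beta=dd^c|z|^2$. By hypothesis there are a psh function $\varphi\le0$ on $\Omega$ and a ball $U\Subset\Omega$ with $dd^c\varphi\ge\beta$ near $\overline U$. Exhaust $\Omega$ by connected, smoothly bounded, strictly pseudoconvex domains $D_1\Subset D_2\Subset\cdots$, with $\overline U\subset D_1$.

Let $u\in C(\overline{D_k})$ be psh in $D_k$ and zero on $\partial D_k$. Błocki's inequality [Bł] states that, for every psh function $v$ with $-1\le v\le0$,
$$\int_{D_k}|u|^n(dd^cv)^n\le n!\int_{D_k}(dd^cu)^n .$$
Take $v=e^\varphi-1$. On $U$ we have $(dd^cv)^n\ge e^{n\varphi}\beta^n$. This is clear for the standard regularizations of $\varphi$, and it passes to the decreasing limit. Hence
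$$\Big|\max_{\overline U}u\Big|^n\le M_0\int_{D_k}(dd^cu)^n,\tag{6.1}$$
where $M_0$ does not depend on $k$ or $u$.

### Proof of (a)

Fix $x\in\Omega$. For large $k$, let $G_k$ be the pluricomplex Green function of $D_k$ with pole $x$. By Demailly [De], each function $\max(G_k,-j)$, $j>0$, is continuous on $\overline{D_k}$, vanishes on the boundary, and has total Monge–Ampère mass depending only on $n$.

Applying (6.1) with $j$ large, we see that $\max_{\overline U}G_k$ is bounded below independently of $k$. So the $G_k$ decrease to a psh function $G\not\equiv-\infty$ on $\Omega$, with $G\le0$ and $G(x)=-\infty$. The bounded functions $\max(G,-j)$ show that the stratum of $x$ lies in the pluripolar set $\{G=-\infty\}$. (For this last step, compare [PS, Proposition 4.1].)

### Proof of (b)

Let $n=2$. Fix a ball $B\Subset\Omega$ and an index $k_0$ with $\overline B\subset D_{k_0}$. The psh functions $u\le0$ on $D_{k_0}$ with $|\max_{\overline U}u|^2\le2M_0$ form a compact subset of $L^1_{\rm loc}(D_{k_0})$. So there is $M>0$ such that all of them satisfy
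$$\int_U|u|\,\beta^2\le M,\qquad\int_Bdd^cu\wedge\beta\le M.\tag{6.2}$$

For $k\ge k_0$, let $\mathcal K_k$ be the set of psh functions $u\le0$ on $D_k$ with $\int_U|u|\beta^2\le M$. It is convex, and it is compact in $L^1_{\rm loc}(D_k)$. Let $\mathcal T$ be the convex set of smooth semipositive $(1,1)$-forms $\tau$ with compact support in $B$ and $\int\tau\wedge\beta=1$.

Fix $\tau\in\mathcal T$. On a smoothly bounded strictly pseudoconvex domain, the Monge–Ampère equation with smooth positive right side and zero boundary values has a strictly psh solution that is smooth up to the boundary [CKNS]. So we can solve
$$(dd^cu)^2=\tau\wedge\beta+\frac{\beta^2}{\int_{D_k}\beta^2}\quad\text{in }D_k,\qquad u=0\quad\text{on }\partial D_k .$$
The total mass is $2$. By (6.1), $u$ satisfies (6.2). In particular $u\in\mathcal K_k$.

Put $\alpha=dd^cu$, and identify forms of top degree with their densities. Then, pointwise,
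$$(\alpha\wedge\tau)(\alpha\wedge\beta)\ \ge\ \tfrac12\,\alpha^2\,(\tau\wedge\beta)\ \ge\ \tfrac12(\tau\wedge\beta)^2 .$$
To check the first inequality, choose a basis in which $\alpha$ is the identity and $\beta$ is diagonal with entries $b_1,b_2>0$. If $\tau$ has diagonal entries $t_1,t_2\ge0$, the inequality reads $(t_1+t_2)(b_1+b_2)\ge t_1b_2+t_2b_1$.

Taking square roots, integrating over $B$, and applying the Cauchy–Schwarz inequality gives
$$\Big(\int\alpha\wedge\tau\Big)\Big(\int_B\alpha\wedge\beta\Big)\ge\frac12 .$$
By (6.2), it follows that $\int u\,dd^c\tau=\int\alpha\wedge\tau\ge1/(2M)$.

The pairing $(u,\tau)\mapsto\int u\,dd^c\tau$ is affine in each variable and continuous in $u$ on the compact convex set $\mathcal K_k$. The minimax theorem [Fa] therefore gives
$$\max_{u\in\mathcal K_k}\ \inf_{\tau\in\mathcal T}\int u\,dd^c\tau\ =\ \inf_{\tau\in\mathcal T}\ \max_{u\in\mathcal K_k}\int u\,dd^c\tau\ \ge\ \frac1{2M}.$$
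So there is $u_k\in\mathcal K_k$ with $dd^cu_k\ge\beta/(2M)$ on $B$. A subsequence converges in $L^1_{\rm loc}(\Omega)$ to a psh function $u_B\le0$ satisfying the same inequality.

Cover $\Omega$ by countably many such balls $B_i$. Choose $c_i>0$ with $\sum_ic_i\int_U|u_{B_i}|\beta^2<\infty$. Then
$$\Psi=-1+\sum_ic_iu_{B_i}$$
is negative, is not identically $-\infty$, and is strictly psh on all of $\Omega$.

Finally, suppose $\Psi(x)>-\infty$ and $y\ne x$. Choose a bump function $\theta$ with $\theta(x)>0=\theta(y)$ such that $\Psi+\theta$ is psh. One of $\Psi$ and $\Psi+\theta$ takes different values at $x$ and $y$. Its maximum with a large negative constant is a bounded psh function separating the two points. So every stratum with more than one point lies in the pluripolar set $\{\Psi=-\infty\}$. ∎
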